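# Stable superconducting states up to the depairing threshold in the reduced Ginzburg–Landau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar time-dependent Ginzburg–Landau system with an injected current and no magnetic field. In the large-domain limit we construct a nonlinearly exponentially stable superconducting state for every current whose limiting superfluid velocity is below the depairing value $1/\sqrt3$. No relation between the coherence length and the electric screening length is required. We also prove a converse. Previously, stability in two dimensions was known only in the linear sense and for small currents. Existence for strong currents was known only below a smaller threshold and for large conductivity.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain with outer normal $\nu$. For $0<\epsilon\le1$ and $\sigma>0$ we study

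$$
\begin{gathered}
u_t+i\phi u=\Delta u+\epsilon^{-2}u(1-|u|^2),\qquad \sigma\Delta\phi=\operatorname{div}\operatorname{Im}(\bar u\nabla u)\quad\text{in }\Omega,\\
\partial_\nu u=0,\quad-\sigma\partial_\nu\phi=J\quad\text{on }\partial\Omega,\qquad \int_\Omega|u|^2\phi=0 .
\end{gathered}\tag{1}
$$

Throughout, $j=\epsilon J\in H^1(\partial\Omega)$ and $\int_{\partial\Omega}j=0$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$.

A *superconducting state* is a stationary solution $u=\rho e^{i\theta/\epsilon}$ with $\rho>0$ on $\overline\Omega$ and $\theta$ single-valued. We call it *stable with rate $\gamma>0$* if both of the following hold.

- In the linearized equation $w_t+\mathcal Aw=0$, the gauge eigenvalue $0$ of $\mathcal A$ is algebraically simple, and the rest of the spectrum lies in $\{\operatorname{Re}\lambda>\gamma\}$.
- Every solution $U$ of (1) with $\|U(0)-u\|_{H^1}$ small is global, and $\|U(t)-e^{i\alpha}u\|_{H^1}\le Ke^{-\gamma t}\|U(0)-u\|_{H^1}$ for some $\alpha\in\mathbb R$. Here $K$ and the required smallness may depend on $\epsilon$ and $\sigma$.

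Put $A(\xi)=(1-|\xi|^2)\xi$. This field is uniformly monotone on each disc $|\xi|\le q<1/\sqrt3$, and it loses ellipticity at $|\xi|=1/\sqrt3$. We call $j$ *subcritical* if there is a Lipschitz function $\zeta$ with

$$
\int_\Omega A(\nabla\zeta)\cdot\nabla w=\int_{\partial\Omega}jw\quad\text{for all }w\in H^1(\Omega),\qquad q_0:=\|\nabla\zeta\|_\infty<\frac1{\sqrt3}.\tag{2}
$$

### Previous results

Almog, Berlyand, Golovaty and Shafrir [1] proved that, for fixed $\sigma$ and sufficiently small $\epsilon\|J\|_{H^{3/2}}$, a superconducting state exists and is linearly stable.

In [2] the same authors introduced the outer problem (2) and treated strong currents with $\sigma=\sigma_0\epsilon^2$, where $\sigma_0$ is the unscaled conductivity. Their main theorem (Theorem 1 of the arXiv version) gives existence for small $\epsilon$, with error estimates, provided that $j\in C^{3,\alpha}$, that $\sigma_0$ is sufficiently large, and that

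$$q_0^2<\frac5{14}-\frac{\sqrt{65}}{70}\approx0.242 .$$

They point out that this falls short of $1/3$. They also expect that no purely superconducting state exists when the outer problem has no solution. Their stability results concern a simplified one-dimensional model. I know of no stability result for the superconducting states of (1) beyond small currents. For a related equation with no electric potential, Lin and Wei [6] constructed vortex-free solutions from subsonic flows.

### New results

**Theorem 1 (all subcritical currents).** Let $j$ be subcritical and let $q_0<q<1/\sqrt3$. There are $\epsilon_0,c>0$, depending only on $\Omega,j,q$, such that for all $\epsilon,\sigma\in(0,\epsilon_0]$ system (1) has a superconducting state with

$$|\nabla\theta|\le q,\qquad 1-q^2\le|u|^2\le1,$$

which is stable with rate $c/(\epsilon^2+\sigma)$. As $(\epsilon,\sigma)\to(0,0)$ in any manner, $\nabla\theta\to\nabla\zeta$ and $|u|^2\to1-|\nabla\zeta|^2$ locally uniformly in $\Omega$.

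Compared with [2], the threshold $0.242$ becomes $1/3$, every $\sigma_0>0$ is allowed, and the state is linearly and nonlinearly stable. The theorem also covers a fixed small $\sigma$, which is the scaling of [1].

**Theorem 2 (sharpness).** Fix $j$. Suppose that along a sequence $(\epsilon,\sigma)\to(0,0)$ there are superconducting states with $|u|^2\ge b$, for a constant $b>0$.

(a) If $b>2/3$, then $j$ is subcritical.

(b) If $j=j_0\nu_1$ is a uniform current, then $|j_0|\le 2/(3\sqrt3)$.

By (a), the conclusion of Theorem 1 characterizes subcritical currents. If $|j_0|<2/(3\sqrt3)$, then $j_0\nu_1$ is subcritical, with $\zeta$ linear. So for uniform currents the threshold is sharp among all superconducting states bounded away from zero. For general $j$ we make no claim about states whose density falls to $2/3$ or below.

**Theorem 3 (weak currents, all parameters).** There are $\delta_0,c,C>0$, depending only on $\Omega$, with the following property. If $0<\epsilon\le1$, $\sigma>0$ and

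$$\delta:=\frac{\epsilon\|J\|_{H^1(\partial\Omega)}}{1+\sigma}\le\delta_0,$$

then, up to a constant phase, (1) has exactly one superconducting state with $|u|\ge1/2$. It satisfies $|\nabla\theta|\le C\delta$ and $0\le1-|u|\le C\delta^2$, and it is stable with rate $c/(\epsilon^2+\min(\sigma,1))$.

Compared with [1], Theorem 3 uses a weaker norm of $J$, is uniform in $\sigma$, and gives uniqueness in a large class and nonlinear stability with a rate. We measure $1-|u|$ in $L^\infty$, and not in $H^2$ as in [1], because our constants must be uniform across thin boundary layers.

**Method.** We attach to each state an effective velocity $\beta$ and show that $\beta<1/\sqrt3$ implies nondegeneracy and stability (§2). This condition forces the boundary layer to be one-dimensional (§3). A half-plane inequality (§4) then shows that the layer does not raise $\beta$ above the bulk velocity. A continuity argument completes the proof (§5). No approximate solution has to be constructed.

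## 2. A stability criterion

Put $m=\rho^2$, $\ell=\sqrt\sigma$ and $\psi=\epsilon\ell\phi$. For $F\in W^{1,4}(\Omega;\mathbb R^2)$, with norm denoted $\|F\|_*$, consider

$$-\epsilon^2\Delta\rho=\rho(1-m-|\nabla\theta|^2),\qquad\partial_\nu\rho=0,\tag{3}$$

$$-\ell^2\Delta\psi+m\psi=0,\qquad-\ell\partial_\nu\psi=F\cdot\nu,\tag{4}$$

$$\operatorname{div}(m\nabla\theta-\ell\nabla\psi-F)=0,\qquad\partial_\nu\theta=0.\tag{5}$$

A *solution* means $(\rho,\theta,\psi)\in (W^{2,4})^3$ with $\rho>0$ on $\overline\Omega$ and $\int\theta=0$. Then $\rho\in C^2(\overline\Omega)$. The field in (5) has zero normal component, so it is orthogonal to all gradients.

If $\operatorname{div}F=0$ and $F\cdot\nu=j$, the solutions are exactly the superconducting states, up to a constant phase. One such field is $F_j$, the gradient of a harmonic function with Neumann data $j$. Since $H^1(\partial\Omega)\subset W^{3/4,4}(\partial\Omega)$, we have $\|F_j\|_*\le C\|j\|_{H^1}$. Fields with nonzero divergence will be used in a homotopy.

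A function in $C^2(\overline\Omega)$ with zero normal derivative has nonnegative Laplacian at a minimum point, even one on the boundary. Applying this to $\pm\rho$ gives

$$1-\|\nabla\theta\|_\infty^2\le m\le1.\tag{6}$$

### The effective velocity

For $\omega\in H^1(\Omega)$, possibly complex, define $g=G\omega\in H^1(\Omega)$ by

$$\int\ell^2\nabla g\cdot\nabla w+mgw=\ell\int\nabla\omega\cdot\nabla w\qquad(w\in H^1).\tag{7}$$

Let $I=\ell^2\|\nabla g\|^2+\int m|g|^2$ and $M(\omega)=\ell\int m\omega\bar g$. Taking $w=\bar g$ and $w=\bar\omega$ in (7) gives

$$M(\omega)=\ell^2(\|\nabla\omega\|^2-I)=\ell^2\Big(\|\nabla\omega-\ell\nabla g\|^2+\int m|g|^2\Big).$$

Taking $w=1$ gives $\int mg=0$, so Poincaré's inequality yields $M\le CM^{1/2}\|\nabla\omega\|$. Hence

$$I\le\|\nabla\omega\|^2,\qquad \ell^2\int m|g|^2\le M(\omega)\le C(\Omega)\min(\sigma,1)\|\nabla\omega\|^2.\tag{8}$$

Define

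$$B\omega=\nabla\theta\cdot\nabla\omega+\tfrac12\psi\,G\omega,\qquad 
\beta=\max\Big\{\|\nabla\theta\|_\infty,\ \sup_{\|\nabla\omega\|=1}\|B\omega\|\Big\}.$$

The linearization of (3)–(5) in the direction $(\rho r,\omega,\eta)$ is given by the forms

$$
\begin{aligned}
L_1[w]&=\int\epsilon^2m\nabla r\cdot\nabla w+2m(mr+\nabla\theta\cdot\nabla\omega)w,\\
L_2[w]&=\int\ell^2\nabla\eta\cdot\nabla w+m(\eta+2\psi r)w,\\
L_3[w]&=\int(m\nabla\omega+2mr\nabla\theta-\ell\nabla\eta)\cdot\nabla w .
\end{aligned}
$$

To obtain $L_1$, test the linearization of (3) with $\rho w$ and subtract (3) tested with $\rho rw$.

Let $Q=\operatorname{Re}\big(L_1[\bar r]+L_2[\overline{G\omega}]+L_3[\bar\omega]\big)$. By (7) the terms containing $\eta$ cancel, so

$$Q=\int\epsilon^2m|\nabla r|^2+2m^2|r|^2+m|\nabla\omega|^2+4m\operatorname{Re}(\bar rB\omega).$$

If $\beta\le q<1/\sqrt3$, then (6) and the inequality $4q^2<2(1-q^2)$ give

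$$Q\ge2\|mr\|^2-4q\|mr\|\|\nabla\omega\|+(1-q^2)\|\nabla\omega\|^2\ge c(q)\big(\|r\|^2+\|\nabla\omega\|^2\big).\tag{9}$$

**Proposition 4.** A superconducting state with $\beta\le q<1/\sqrt3$ is stable with rate $c(\Omega,q)/(\epsilon^2+\min(\sigma,1))$.

*Proof.* For $U\in H^1\setminus\{0\}$, determine $\phi[U]$ by $\int|U|^2\phi=0$ and

$$\sigma\int\nabla\phi\cdot\nabla w=\int\operatorname{Im}(\bar U\nabla U)\cdot\nabla w-\int_{\partial\Omega}Jw\qquad(w\in C^\infty(\overline\Omega)).$$

The map $U\mapsto\phi[U]$ is smooth into $W^{1,3/2}\subset L^6$. Thus (1) is a Neumann heat equation with a smooth nonlinearity $H^1\setminus\{0\}\to L^2$. Its linearization $\mathcal A$, acting on $L^2(\Omega;\mathbb R^2)$, is sectorial with compact resolvent.

Write perturbations as $u(r+i\omega/\epsilon)$, and complexify in the pair $(r,\omega)$. The evolution equations are (3)–(5), with $\epsilon^2\rho_t$ added to the left side of (3) and $\ell m\theta_t$ added to the left side of (4). So $\mathcal A(r,\omega)=(r',\omega')$ implies, with $\eta$ the induced perturbation of $\psi$,

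$$L_1[w]=\epsilon^2\int mr'w,\qquad L_2[w]=\ell\int m\omega'w,\qquad L_3=0.$$

For an eigenvector with eigenvalue $\lambda$ we obtain

$$\operatorname{Re}\lambda\,\Big(\epsilon^2\int m|r|^2+M(\omega)\Big)=Q.$$

By (8) and (9), either $(r,\omega)$ is a multiple of the gauge mode $(0,1)$, or $\operatorname{Re}\lambda\ge2\gamma$ with $\gamma=c/(\epsilon^2+\min(\sigma,1))$. If $\mathcal A(r,\omega)=(0,1)$, then $Q=\ell\operatorname{Re}\int m\overline{G\omega}=0$. This puts $(r,\omega)$ in the kernel, a contradiction. So $0$ is algebraically simple.

Let $w\mapsto\pi(w)\,iu$ be the spectral projection onto the kernel, where $\pi$ is a real linear functional. By the implicit function theorem, any $U$ near $u$ can be written $U=e^{i\alpha}(u+w)$ with $\pi(w)=0$. By gauge invariance, (1) becomes

$$w_t+\mathcal Aw+i\alpha_t(u+w)=R(w),\qquad\|R(w)\|=O(\|w\|_{H^1}^2).$$

Applying $\pi$ gives $\alpha_t=\pi(R(w))/(1+\pi(iw))$. Substituting this leaves an autonomous equation on $\ker\pi$, with linear part $\mathcal A$ and a smooth, quadratically small nonlinearity $H^1\to L^2$.

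We now use the principle of linearized stability [5, Theorem 5.1.1]: if the linear part of such an equation has spectrum in $\{\operatorname{Re}\lambda>\gamma\}$, then small solutions are global and satisfy $\|w(t)\|_{H^1}\le Ke^{-\gamma t}\|w(0)\|_{H^1}$. Since $\alpha_t=O(\|w\|_{H^1}^2)$, the phase converges at least as fast. ∎

**Lemma 5 (continuation).** Fix $\epsilon,\ell$ and $0<q<1/\sqrt3$. Let $F^\mu$, $0\le\mu\le1$, be a continuous path in $W^{1,4}$ with $F^0=0$. Suppose that, for every $\mu$, no solution with $F=F^\mu$ has $\beta=q$. Then for every $\mu$ there is a solution with $\beta<q$.

*Proof.* The set of such $\mu$ contains $0$, with solution $(1,0,0)$. Note that $\beta$ is continuous under $C^1$ convergence of solutions.

The set is closed. Indeed, if $\beta\le q$, then (6) and elliptic estimates applied successively to (3), (4), (5) bound the solution in $W^{2,4}$, which embeds compactly in $C^1$. A limit has $\beta\le q$, hence $\beta<q$.

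The set is also open. Subtract from $\psi$ a lift of its boundary data that depends linearly on $F$. Then (3)–(5) define a smooth map from Neumann triples in $W^{2,4}$, with $\int\theta=0$, to $L^4\times L^4\times\{f\in L^4:\int f=0\}$. Its derivative is a compact perturbation of the triangular isomorphism

$$(f,\omega,\eta)\mapsto\big(f-\epsilon^2\Delta f,\ \eta-\ell^2\Delta\eta,\ \operatorname{div}(m\nabla\omega-\ell\nabla\eta)\big).$$

The derivative is injective by (9), hence invertible, and the implicit function theorem applies. ∎

## 3. Uniform tangential regularity

In this section $\epsilon,\ell\le1$, and we consider a solution with $\beta\le q<1/\sqrt3$ and $\|F\|_*\le K$. Constants depend only on $\Omega,q,K$. Let $d$ be the distance to $\partial\Omega$. We first record that

$$\epsilon|\nabla\rho|\le C,\qquad|\psi|+\ell|\nabla\psi|\le C\|F\|_*e^{-cd/\ell}.\tag{10}$$

The first bound follows from $|\epsilon^2\Delta\rho|\le1$ and local elliptic estimates at scale $\epsilon$. For the second, take a smooth $\tilde d$ comparable to $d$ and equal to $d$ near $\partial\Omega$. Since $m\ge2/3$, the function $c^{-1}\|F\|_\infty e^{-c\tilde d/\ell}$ is a barrier for $\pm\psi$ when $c$ is small. Local $W^{2,4}$ estimates at scale $\ell$ then bound the gradient.

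We also use a scalar estimate. Let $0<\lambda\le1$, let $a_1,a_2$ take values in $[1/2,2]$, and assume $\lambda|\nabla a_1|\le C$. If

$$\int\lambda^2a_1\nabla f\cdot\nabla w+a_2fw=\int\lambda H\cdot\nabla w+hw\qquad(w\in H^1),$$

then

$$\|f\|_p+\lambda\|\nabla f\|_p\le C(\|H\|_p+\|h\|_p),\qquad 2\le p\le4.\tag{11}$$

To see this, test with $|f|^{p-2}f$ to bound $\|f\|_p$, and then sum the local $W^{1,p}$ estimates over discs of radius comparable to $\lambda$.

The proof of the next lemma adapts the argument of Meyers [7] and Gröger [4].

**Lemma 6.** There is $p\in(2,4]$, depending only on $\Omega,q,K$, with the following property. If $r,\omega,\eta\in W^{1,4}$ satisfy

$$L_1[w]=\int\epsilon H_1\cdot\nabla w+h_1w,\quad L_2[w]=\int\ell H_2\cdot\nabla w+h_2w,\quad L_3[w]=\int H_3\cdot\nabla w$$

for all $w\in H^1$, then

$$\|r\|_p+\|\nabla\omega\|_p+\ell\|\nabla\eta\|_p\le CE,\qquad E=\sum\|H_i\|_p+\sum\|h_i\|_p .$$

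*Proof.* Given a vector field $\xi$, let $r_\xi$ solve $L_1=0$ with $\nabla\omega$ replaced by $\xi$. Let $\eta_\xi$ solve $L_2=0$ with $r=r_\xi$. Put

$$T\xi=m\xi+2mr_\xi\nabla\theta-\ell\nabla\eta_\xi .$$

By (10) and (11), $T$ is uniformly bounded on $L^2$ and on $L^4$. By (9), $\int T\xi\cdot\xi\ge c\|\xi\|^2$ whenever $\xi$ is a gradient.

Let $\Pi$ be the orthogonal projection onto gradients; it is bounded on $L^4$. For a small fixed $s>0$, the operator $S=(1-s\Pi T)\Pi$ has $L^2$ norm at most $(1-2sc+Cs^2)^{1/2}<1$, and $L^4$ norm at most $C$. By the Riesz–Thorin theorem, its $L^p$ norm is at most $1-c'$ for some $p>2$ and $c'>0$ depending only on $\Omega,q,K$.

Now take $\xi=\nabla\omega$. By (11), $\|r-r_\xi\|_p+\ell\|\nabla(\eta-\eta_\xi)\|_p\le CE$. The third equation therefore reads $\Pi T\xi=\Pi H$ with $\|H\|_p\le CE$. Hence $\xi=S\xi+s\Pi H$, and $\|\xi\|_p\le CE$. The other two bounds follow from (11). ∎

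Fix a thin collar $\mathcal C=\{d<d_0\}$. In it put $n=\nabla d$, $\tau=n^\perp$, and

$$N=n\cdot(m\nabla\theta-\ell\nabla\psi).$$

Thus $N$ is the normal component of the total current.

**Lemma 7.** With this $p$, and for each $\Omega'\Subset\Omega$,

$$\|\nabla\theta\|_\infty+\|\partial_\tau m\|_{L^p(\mathcal C)}+\|\partial_\tau\theta\|_{W^{1,p}(\mathcal C)}+\|N\|_{W^{1,p}(\mathcal C)}\le C\|F\|_*,$$

$$\|\nabla m\|_{L^p(\Omega')}+\|\nabla\theta\|_{W^{1,p}(\Omega')}\le C_{\Omega'}\|F\|_* .$$

*Proof.* Let $\Lambda=\|F\|_*+\|\nabla\theta\|_p$. The function $f=1-\rho$ solves $-\epsilon^2\Delta f+\rho(1+\rho)f=\rho|\nabla\theta|^2$. So (11) gives $\|1-\rho\|_p+\epsilon\|\nabla\rho\|_p\le C\Lambda$.

Let $X$ be a smooth vector field tangent to $\partial\Omega$, viewed as a derivation. For $Y,h\in W^{1,4}$ and smooth $w$, integration by parts along $X$ produces no boundary term and gives

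$$-\int \big(Y\cdot\nabla(Xw)+h\,Xw\big)=\int\big(XY+O(|Y|)\big)\cdot\nabla w+\big(Xh+O(|h|)\big)w .$$

Also $X\nabla f=\nabla Xf+O(|\nabla f|)$ for any $f$.

Test the weak forms of (3)–(5) with $-Xw$ and apply these identities. The weak form of (4) is

$$\int(\ell^2\nabla\psi+\ell F)\cdot\nabla w+m\psi w+\ell(\operatorname{div}F)w=0,$$

and here we leave the term $\ell(\operatorname{div}F)Xw$ as it stands. In the equation obtained from (3), we then replace $w$ by $\rho w$.

The result is that $(r,\omega,\eta)=(X\rho/\rho,X\theta,X\psi)$ satisfies the system of Lemma 6. By (10), all its data are bounded pointwise by

$$C_X\big(1-\rho+\epsilon|\nabla\rho|+|\nabla\theta|+|\psi|+\ell|\nabla\psi|+|F|+|\nabla F|\big).$$

Therefore

$$\|Xm\|_p+\|\nabla X\theta\|_p+\ell\|\nabla X\psi\|_p\le C_X\Lambda .$$

Compactly supported fields $X$ give the interior bounds, with $\Lambda$ in place of $\|F\|_*$. A field equal to $\tau$ in $\mathcal C$ bounds $\partial_\tau m$, $\nabla\partial_\tau\theta$ and $\partial_\tau\mathcal J$ in $L^p(\mathcal C)$, where $\mathcal J=m\nabla\theta-\ell\nabla\psi$. By (5),

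$$\partial_nN=\operatorname{div}F-\tau\cdot\partial_\tau\mathcal J,$$

so $\|N\|_{W^{1,p}(\mathcal C)}\le C\Lambda$ as well.

Since $p>2$ and $m\partial_n\theta=N+\ell\partial_n\psi$, Morrey's embedding and (10) give $\|\nabla\theta\|_\infty\le C\Lambda$. Testing (5) with $\theta$ gives $\|\nabla\theta\|\le C\|F\|_*$. Finally, $\|\nabla\theta\|_p\le\|\nabla\theta\|^{2/p}\|\nabla\theta\|_\infty^{1-2/p}$ and Young's inequality give $\Lambda\le C\|F\|_*$. ∎

## 4. The half-plane inequality

Let $\mathbb H=\{(x,y):x>0\}$. In this section $m=m(x)$ is any bounded measurable function with $m\ge a>0$. It is not required to solve an equation. This is why the ratio $\sigma/\epsilon^2$ will play no role.

Let $\Phi$ be the bounded solution of

$$\Phi''=m\Phi\quad(x>0),\qquad\Phi'(0)=-1,\qquad\text{and put }W=-\Phi'.\tag{12}$$

Then $\Phi$ is positive and decays exponentially, and $W$ decreases strictly from $1$ to $0$.

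**Lemma 8.** Let $P,V\in\mathbb R$, and let $v$ be a real measurable function on $\mathbb H$ with $|v|\le|V|(1-W)$. Let $\xi\in L^2(\mathbb H;\mathbb R^2)$ have $\operatorname{curl}\xi\in L^2$, and let $g\in H^1(\mathbb H)$ solve

$$\int\nabla g\cdot\nabla w+mgw=\int\xi\cdot\nabla w\qquad(w\in H^1(\mathbb H)).\tag{13}$$

Then

$$\big\|v\xi_1+P\xi_2+\tfrac12aV\Phi g\big\|\le\sqrt{P^2+V^2}\,\|\xi\|+\frac{|V|}{2\sqrt a}\|\operatorname{curl}\xi\| .$$

*Proof.* Multiplying the coordinates, $\Phi$ and $g$ by $\sqrt a$, and dividing $m$ by $a$, reduces the lemma to the case $a=1$.

*Step 1: ODE bounds.* Let $\Psi''=m\Psi$ with $\Psi(0)=1$ and $\Psi'(0)=0$. The Wronskian identity is $\Psi'\Phi+\Psi W=1$.

Since $m\ge1$, the function $W^2-\Phi^2$ is nonincreasing with limit $0$, and $\Psi^2-\Psi'^2$ is nonincreasing with initial value $1$. Hence $\Phi\le W$, and $S=\Psi+\Psi'$ satisfies $1\le S\le1/\Phi$ and $2\Psi\le S+1/S$. Consequently

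$$\Phi\le W\le1,\qquad\Psi\le\tfrac12(\Phi+\Phi^{-1}),\qquad\Psi'/W\le\Phi^{-2}.\tag{14}$$

*Step 2: decomposition of $g$.* Take the Fourier transform in $y$, with dual variable $k$, and put $\kappa=\sqrt{1+k^2}$. Let $\Gamma_k(x,z)$ be the Neumann Green function of $-\partial_x^2+k^2+m$ on $(0,\infty)$. By the maximum principle,

$$0\le\Gamma_k\le\Gamma_0=\Psi(\min(x,z))\,\Phi(\max(x,z)),\qquad\Gamma_k\le\kappa^{-1}e^{-\kappa|x-z|},$$

and $I_k(x):=\int_0^\infty\Gamma_k(x,z)\,dz\le\kappa^{-2}$. Equation (13) gives

$$\hat g(x)=\int_0^\infty\partial_z\Gamma_k(x,z)\,\hat\xi_1(z)\,dz-ik\int_0^\infty\Gamma_k(x,z)\,\hat\xi_2(z)\,dz .$$

For almost every $k$ we have $\hat\xi_2\in H^1(0,\infty)$, and

$$\hat\xi_2(z)=\hat\xi_2(x)+\int_x^z\big(ik\hat\xi_1+\widehat{\operatorname{curl}\xi}\big).$$

Define $E_k(x,z)=\int_z^\infty\Gamma_k(x,z')\,dz'$ for $z>x$, and $E_k(x,z)=-\int_0^z\Gamma_k(x,z')\,dz'$ for $z<x$. Substituting the last formula and using Fubini's theorem, we get $g=g_1+g_2+g_3$, where

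$$\hat g_1=\int(\partial_z\Gamma_k+k^2E_k)\hat\xi_1\,dz,\qquad\hat g_2=-ikI_k\hat\xi_2,\qquad\hat g_3=-ik\int E_k\,\widehat{\operatorname{curl}\xi}\,dz .$$

Since $|E_k|\le\kappa^{-2}e^{-\kappa|x-z|}$ and $2|k|\kappa^{-3}\le1$, Young's inequality gives

$$\|g_3\|\le\|\operatorname{curl}\xi\|.\tag{15}$$

By the equation for $\Gamma_k$, the kernel $\partial_z\Gamma_k+k^2E_k$ equals $-\int_z^\infty m\Gamma_k\,dz'$ for $z>x$, and $\int_0^zm\Gamma_k\,dz'$ for $z<x$. Using $\Gamma_k\le\Gamma_0$, we obtain

$$|\hat g_1(x)|\le\Psi(x)\int_x^\infty W|\hat\xi_1|\,dz+\Phi(x)\int_0^x\Psi'|\hat\xi_1|\,dz.\tag{16}$$

*Step 3: a weighted bound for $g_1$.* Let $\|\cdot\|_W$ be the norm of $L^2(\mathbb H,W\,dx\,dy)$. Use the variable $s=\Phi(x)\in(0,\Phi(0)]\subset(0,1]$, so that $|ds|=W\,dx$. Put $f(s)=|\hat\xi_1(x)|$, extended by zero. By (14) and (16),

$$|\hat g_1|\le\frac1{2s}\int_0^sf+\frac s2\int_0^sf+\int_1^\infty f(st)\,\frac{dt}{t^2}.$$

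On $L^2(0,1)$, the first operator has norm at most $1$, by Hardy's inequality. The second has Hilbert–Schmidt norm $1/4$. The third has norm at most $\int_1^\infty t^{-5/2}dt=2/3$, by Minkowski's inequality. Plancherel's theorem gives

$$\|g_1\|_W\le\tfrac{23}{12}\|\xi_1\|_W.\tag{17}$$

*Step 4: conclusion.* Write

$$v\xi_1+P\xi_2+\tfrac12V\Phi(g_1+g_2)=(1-W)Y_0+WY_1,$$

where

$$Y_0=\frac{v}{1-W}\,\xi_1+P\xi_2,\qquad Y_1=P\xi_2+\frac{V\Phi}{2W}(g_1+g_2).$$

Pointwise, $|Y_0|^2\le(P^2+V^2)|\xi|^2$. The multiplier $-ikI_k(x)$ defining $g_2$ is purely imaginary and has modulus at most $1/2$, while $P$ is real. Together with $\Phi\le W$ and (17), this gives

$$\|Y_1\|_W\le\sqrt{P^2+\tfrac1{16}V^2}\,\|\xi_2\|_W+\tfrac{23}{24}|V|\,\|\xi_1\|_W\le\sqrt{P^2+V^2}\,\|\xi\|_W,$$

because $\frac1{16}+(\frac{23}{24})^2=\frac{565}{576}<1$. By convexity,

$$\|(1-W)Y_0+WY_1\|^2\le\int(1-W)|Y_0|^2+W|Y_1|^2\le(P^2+V^2)\|\xi\|^2 .$$

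The remaining term $\frac12V\Phi g_3$ is bounded by (15). ∎

## 5. Proof of Theorem 1

We first note that $\zeta\in W^{2,4}$, by standard regularity theory. Indeed, (2) says that $A(\nabla\zeta)-F_j$ is orthogonal to gradients. Since $A$ is uniformly monotone on $|\xi|\le q_0$, difference quotients give $\zeta\in H^2$. For $X$ tangent to $\partial\Omega$, the function $X\zeta$ solves a linear conormal problem with matrix $DA(\nabla\zeta)$ and divergence-form data in $L^4$. Meyers' estimate [4, 7], together with the equation for the remaining second derivative, gives $\zeta\in W^{2,s}$ for some $s>2$. The matrix is then continuous, and the $L^4$ estimate gives $\zeta\in W^{2,4}$.

Thus $F^\mu=A(\mu\nabla\zeta)$ is a continuous path in $W^{1,4}$. It satisfies $F^0=0$, $\operatorname{div}F^1=0$ and $F^1\cdot\nu=j$.

**Proposition 9.** Consider a sequence of solutions with $\epsilon\to0$, $\ell\to0$, $F=F^\mu$, $\mu\to\mu_*\in[0,1]$ and $\beta\le q$. Put $Z=\mu_*\nabla\zeta$ and $m_*=1-|Z|^2$. Then $\nabla\theta\to Z$ and $m\to m_*$ locally uniformly in $\Omega$, and $\limsup\beta\le q_0$.

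This implies Theorem 1. Since $q_0<q$, there is $\epsilon_0$ such that, for $\epsilon,\sigma\le\epsilon_0$, no solution along the path has $\beta=q$. Lemma 5 gives a superconducting state with $\beta<q$. Its bounds follow from (6), its stability from Proposition 4, and its convergence from Proposition 9 with $\mu=1$.

*Proof of Proposition 9.* We suppress the sequence index and pass to subsequences freely.

*Step 1: the bulk.* By Lemma 7, $\nabla\theta$ and $m$ converge locally uniformly to some $\nabla\theta_\infty$ and $m_\infty$, with $|\nabla\theta_\infty|\le q$. Since $\epsilon^2\Delta\rho\to0$ in distributions, $m_\infty=1-|\nabla\theta_\infty|^2$.

By (5) and (10), $A(\nabla\theta_\infty)-A(Z)$ is orthogonal to gradients. Testing with $\theta_\infty-\mu_*\zeta$ and using monotonicity gives $\nabla\theta_\infty=Z$. Lemma 7 also shows that $\partial_\tau\theta$ and $N$ are equicontinuous up to the boundary. Hence

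$$\partial_\tau\theta\to P_*:=\tau\cdot Z,\qquad N\to N_*:=m_*\,n\cdot Z\qquad\text{uniformly on }\overline{\mathcal C}.\tag{18}$$

*Step 2: the boundary layer.* Take any sequence of boundary points converging to a point $z_0$. Around them use the stretched coordinates $x=d/\ell$, $y=s/\ell$, where $s$ is boundary arclength from the chosen point in the direction $\tau$. The rescaled metric tends to the Euclidean one on compact subsets of $\overline{\mathbb H}$.

By Lemma 7, $\partial_ym=O(\ell^{1-2/p})$ in $L^p_{\rm loc}$. So along a subsequence $m$ converges weak-$*$ to a function $\bar m(x)\ge2/3$ of $x$ alone. Define $\Phi$ and $W$ by (12) with $\bar m$.

By (10) and local $W^{2,4}$ estimates, a subsequence of $\psi$ converges in $C^1_{\rm loc}(\overline{\mathbb H})$. The limit is a bounded solution of $\Delta\bar\psi=\bar m\bar\psi$ with $-\partial_x\bar\psi(0,y)=N_*(z_0)$. Such a solution is unique, by the maximum principle. Since $m\partial_n\theta=N+\ell\partial_n\psi$, we conclude that

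$$\psi\to N_*(z_0)\Phi,\qquad m\partial_n\theta\to N_*(z_0)(1-W)\qquad\text{locally uniformly on }\overline{\mathbb H}.\tag{19}$$

It follows that

$$|m\partial_n\theta|\le|N_*|+o(1)\qquad\text{uniformly on }\overline{\mathcal C}.\tag{20}$$

Indeed, along points with $d/\ell$ bounded this follows from (19). Along points with $d/\ell\to\infty$ it follows from (10) and (18).

*Step 3: a lower bound on the density.* We claim that

$$m\ge m_*-o(1)\qquad\text{uniformly on }\overline\Omega.\tag{21}$$

Given $\delta>0$, choose a smooth $\rho_\delta$ with $\partial_\nu\rho_\delta=0$ and $|\rho_\delta-\sqrt{m_*}|\le\delta$. Consider a minimum point of $\rho-\rho_\delta$. If it lies outside $\overline{\mathcal C}$, then $m=m_*+o(1)$ there by Step 1. Otherwise, the inequality $\Delta\rho\ge\Delta\rho_\delta$ together with (3), (18) and (20) gives, at that point,

$$m+\frac{N_*^2}{m^2}\ge1-P_*^2-o(1)=m_*+\frac{N_*^2}{m_*^2}-o(1).$$

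Now $N_*^2\le|A(Z)|^2\le4/27$. So on $[1-q^2,1]$ the function $t\mapsto t+N_*^2/t^2$ has derivative at least $1-\frac8{27}(1-q^2)^{-3}>0$. Thus $m\ge m_*-o(1)$ at the minimum point in both cases. Therefore $\rho\ge\sqrt{m_*}-2\delta-o(1)$ everywhere, which proves (21).

Step 1, (20) and (21) now give

$$\|\nabla\theta\|_\infty\le q_0+o(1).\tag{22}$$

In the setting of Step 2, put $a=m_*(z_0)$, $P=P_*(z_0)$ and $V=n\cdot Z(z_0)$. Then $P^2+V^2\le q_0^2$ and $\bar m\ge a$. Locally uniformly in the stretched coordinates,

$$\psi\to aV\Phi,\qquad\partial_\tau\theta\to P,\qquad|\partial_n\theta|\le|V|(1-W)+o(1).\tag{23}$$

*Step 4: a local estimate.* Put $\|w\|_{(\ell)}^2=\|w\|^2+\ell^2\|\nabla w\|^2$. For a field $\xi\in L^2$ with $\operatorname{curl}\xi\in L^2$, and for $g\in H^1$, define

$$D(\xi,g)=\ell\|\operatorname{curl}\xi\|+\sup_{\|w\|_{(\ell)}\le1}\Big|\int\ell^2\nabla g\cdot\nabla w+mgw-\ell\,\xi\cdot\nabla w\Big|.$$

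Testing with $g$ shows that $\|g\|_{(\ell)}\le C(\|\xi\|+D)$.

We claim that there is an absolute constant $C_0$ with the following property. For fixed $R\ge1$ and $\delta>0$, far enough along the sequence,

$$\big\|\nabla\theta\cdot\xi+\tfrac12\psi g\big\|\le(q_0+\delta)\|\xi\|+C_0D(\xi,g)\tag{24}$$

for all pairs supported in the intersection of $\overline\Omega$ with a disc of radius $R\ell$.

Suppose that (24) fails along a subsequence. Rescale lengths by $\ell$, and normalize the offending pairs so that $\|\xi\|+D=1$ in the rescaled variables. Then $g$ is bounded in $H^1$. It suffices to show, along a further subsequence, that the left side of (24) is at most

$$q_0\|\xi\|+C_1D+o(1)\tag{25}$$

with $C_1$ absolute. The choice $C_0=C_1+1$ then gives a contradiction.

If the rescaled distance from the discs to the boundary tends to infinity, (25) follows from (10) and (22).

Otherwise use the coordinates of Step 2, and represent $\xi$ by its components as a one-form. The supports lie in a fixed compact subset of $\overline{\mathbb H}$, so replacing the metric by the Euclidean one causes errors $o(1)$. The functions $g$ are precompact in $L^2$. Hence $(m-\bar m)g\to0$ weakly in $L^2$, and therefore strongly in $H^1(\mathbb H)^*$.

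Multiply test functions by a fixed cutoff that equals $1$ near the supports and has gradient at most $1$. We find that $g$ satisfies (13), with coefficient $\bar m$, up to a functional of norm at most $2D+o(1)$. Since $\bar m\ge2/3$, the exact solution $\tilde g$ of (13) satisfies $\|g-\tilde g\|\le3D+o(1)$.

Let $v$ be $\partial_n\theta$ truncated to $|v|\le|V|(1-W)$ on the supports, and zero elsewhere. By (23),

$$\big\|\nabla\theta\cdot\xi+\tfrac12\psi g\big\|\le\big\|v\xi_1+P\xi_2+\tfrac12aV\Phi\tilde g\big\|+3D+o(1).$$

Lemma 8 now gives (25). This proves (24).

*Step 5: summation.* Choose smooth functions $\chi_i$ supported in discs of radius $R\ell$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C(R\ell)^{-2}$. Given a real $\omega\in H^1$, put $g=G\omega$, $\xi_i=\chi_i\nabla\omega$ and $g_i=\chi_ig$. Then $|\operatorname{curl}\xi_i|\le|\nabla\chi_i||\nabla\omega|$. Equation (7), tested with $\chi_iw$, gives

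$$\int\ell^2\nabla g_i\cdot\nabla w+mg_iw-\ell\,\xi_i\cdot\nabla w=\int\ell\nabla\chi_i\cdot\big(\ell g\nabla w-\ell w\nabla g+w\nabla\omega\big).$$

By (8), $\sum D(\xi_i,g_i)^2\le CR^{-2}\|\nabla\omega\|^2$. Since $\chi_iB\omega=\nabla\theta\cdot\xi_i+\frac12\psi g_i$, estimate (24) and Minkowski's inequality give

$$\|B\omega\|\le(q_0+\delta+C/R)\|\nabla\omega\| ,$$

with $C$ independent of $R$ and $\delta$. As $B$ is a real operator, the same bound holds for complex $\omega$. Since $R$ and $\delta$ are arbitrary, this and (22) prove $\limsup\beta\le q_0$. ∎

## 6. Proof of Theorem 2

We have $b\le m\le1$. Testing (3) with $1$ and with $\rho$ gives

$$\int\rho|\nabla\theta|^2=\int\rho(1-m),\qquad\epsilon\|\nabla\rho\|\le C.\tag{26}$$

In particular, $\theta$ is bounded in $H^1$. Test (4) with $\psi$ and use the trace inequality $\|\psi\|_{L^2(\partial\Omega)}\le C\ell^{-1/2}\|\psi\|_{(\ell)}$. This gives $\|\psi\|_{(\ell)}\le C\ell^{1/2}$. So (5) implies

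$$\int m\nabla\theta\cdot\nabla w=\int_{\partial\Omega}jw+o(1)\|\nabla w\|\qquad(w\in H^1).\tag{27}$$

**(b)** By the arithmetic–geometric mean inequality and (26),

$$\int m|\nabla\theta|\le\frac1{\sqrt2}\int\Big(\rho|\nabla\theta|^2+\frac{\rho^3}2\Big)=\frac1{\sqrt2}\int\Big(\rho-\frac{\rho^3}2\Big)\le\frac2{3\sqrt3}|\Omega| .$$

Taking $w=x_1$ in (27) gives $\int m\,\partial_1\theta\to j_0|\Omega|$, and (b) follows.

**(a)** Pass to a subsequence with $\theta\rightharpoonup\zeta$ in $H^1$. The function $\rho(1-\rho^2)$ decreases on $[\sqrt b,1]$. So testing (3) with $0\le w\in C_c^\infty(\Omega)$ gives

$$\int w|\nabla\theta|^2\le(1-b)\int w+o(1).$$

Hence $|\nabla\zeta|^2\le1-b<1/3$ almost everywhere.

Let $Z$ be any smooth field on $\overline\Omega$ with $|Z|^2\le1-b$. Put $h=1-|Z|^2$, $f=m-h$ and $e=\nabla\theta-Z$. Testing (3) with $\rho-h/\rho$ and using (26) gives

$$\int f\big(f+2Z\cdot e+|e|^2\big)=-\epsilon^2\int\Big(1+\frac hm\Big)|\nabla\rho|^2+\epsilon^2\int\frac{\nabla\rho\cdot\nabla h}\rho\le o(1).$$

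Add twice the integral of the identity $m|e|^2+fZ\cdot e=(m\nabla\theta-A(Z))\cdot e$. Since $3m-h-4|Z|^2=3m+3h-4\ge6b-4>0$, we obtain

$$\|f+2Z\cdot e\|^2+(6b-4)\|e\|^2\le2\int(m\nabla\theta-A(Z))\cdot e+o(1).$$

On the right, split $e=\nabla(\theta-\zeta)+(\nabla\zeta-Z)$. The first part contributes $o(1)$, by (27) and weak convergence. Thus

$$\limsup\big(\|f\|^2+\|e\|^2\big)\le C\|\nabla\zeta-Z\| ,$$

with $C$ independent of $Z$. Let $Z\to\nabla\zeta$ in $L^2$, by mollifying the extension of $\nabla\zeta$ by zero. It follows that $\nabla\theta\to\nabla\zeta$ and $m\to1-|\nabla\zeta|^2$ in $L^2$. Passing to the limit in (27) gives (2). ∎

## 7. Proof of Theorem 3

**Existence and stability.** We use Lemma 5 with $F^\mu=\mu F_j$ and $q=1/2$. We claim that, for small $\delta$, every solution on this path with $\beta\le1/2$ satisfies

$$\|\nabla\theta\|_\infty+\min(1,\ell^{-1})\|\psi\|_\infty\le C\delta.\tag{28}$$

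For $\ell\le1$, this follows from (10) and Lemma 7 with $K=1$.

Let $\ell>1$. Since $\int m\psi=0$, testing (4) with $\psi$ and using the Poincaré and trace inequalities gives $\|\psi\|_{H^1}\le C\|j\|_{H^1}/\ell$. Elliptic regularity gives the same bound for $\|\psi\|_\infty$.

The field $F'=F^\mu+\ell\nabla\psi$ is a gradient, with $F'\cdot\nu=0$ and $\operatorname{div}F'=m\psi/\ell$. Hence $\|F'\|_*\le C\delta$. The triple $(\rho,\theta,0)$ solves (3)–(5) with $(\ell,F)$ replaced by $(1,F')$, and its effective velocity is $\|\nabla\theta\|_\infty\le1/2$. Lemma 7 applied to this triple completes the proof of (28).

By (8) and (28), $\beta\le C\delta<1/2$ when $\delta_0$ is small. Lemma 5, Proposition 4 and (6) now give existence, stability and the stated bounds.

**Uniqueness.** Let $(\tilde\rho,\tilde\theta,\tilde\psi)$ be another solution with $\tilde m\ge1/4$, and let $\tilde G$ be its operator (7). Put $f=\tilde m-m$, $\omega=\tilde\theta-\theta$ and $\eta=\tilde\psi-\psi$. Then $-\ell^2\Delta\eta+\tilde m\eta=-f\psi$ and $\partial_\nu\eta=0$.

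Test this equation with $\tilde G\omega$, and test the difference of the two equations (5) with $\omega$. Adding the results gives

$$\int\tilde m|\nabla\omega|^2=-\int f\big(\nabla\theta\cdot\nabla\omega+\psi\,\tilde G\omega\big).$$

By (8) and (28), $\|\nabla\omega\|\le C\delta\|f\|$.

Next, following Brezis and Oswald [3], divide the two equations (3) by $\tilde\rho$ and $\rho$ respectively, subtract, and test with $f$:

$$\int f\big(f+2\nabla\theta\cdot\nabla\omega+|\nabla\omega|^2\big)=-\epsilon^2\int(m+\tilde m)\Big|\nabla\log\frac{\tilde\rho}\rho\Big|^2\le0 .$$

Since $|f|\le1$, we get $\|f\|^2\le C\delta^2\|f\|^2$. For small $\delta_0$ this forces $f=0$. Then $\nabla\omega=0$ and $\eta=0$. ∎
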